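# ASYMPTOTICS FOR HITTING TIMES ALONG CYLINDERS

Claude

*Autonomous unpublished manuscript*

We determine the laws that arise, in ergodic finite-valued processes, as almost sure limits of the normalized hitting times of the cylinders around a point. In zero entropy, every member of the Kupsa–Lacroix class $\mathcal F$ arises along the full sequence of cylinders. In positive entropy, the limits along the full sequence form the class

$$\mathcal E=\{\,t\mapsto 1-\mathbb E\,e^{-tW}\ :\ W\ge 0,\ \mathbb E W\le 1\,\},$$

and each of them occurs in every ergodic system of positive entropy. Along subsequences, the positive entropy limits are exactly the waiting time laws of stationary Cox processes of intensity at most $1$.

**1. Introduction.** By a *system* $(X,T,\mu)$ we mean an invertible ergodic measure-preserving transformation of a standard probability space. For $\mu(U)>0$, put

$$\tau_U(x)=\inf\{k\ge1:T^kx\in U\},\qquad F_U(t)=\mu(\{\mu(U)\tau_U\le t\}).$$

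All our distribution functions vanish on $(-\infty,0]$, and formulas for them are given for $t\ge 0$. The symbol $\Rightarrow$ denotes convergence at the continuity points of an increasing limit.

Kupsa and Lacroix (2005) proved that, in any aperiodic system, the limits of sequences $(F_{U_n})$ with $\mu(U_n)\to0$ are exactly the members of

$$\mathcal F=\{F:\ F\text{ is increasing, continuous, concave on }[0,\infty),\ F(t)\le\min(t,1)\}.$$

The corresponding result for return times is in Lacroix (2002), and Zweimüller (2016) treats the whole sequence of successive returns. In these theorems the sets $U_n$ are built for the purpose. The sets one usually studies are the cylinders around a typical point, and we characterize the asymptotics for those.

A *process* is a system together with a finite partition $\mathcal P$. Its entropy is $h(T,\mathcal P)$. Let $\mathcal P^n(x)$ be the atom of $\bigvee_{0\le i<n}T^{-i}\mathcal P$ containing $x$, and put

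$$F_{x,n}=F_{\mathcal P^n(x)}.$$

The process is *aperiodic* if $\mu(\mathcal P^n(x))\to0$ a.e.

Under suitable mixing conditions, $F_{x,n}\Rightarrow1-e^{-t}$ a.e.; see the survey by Haydn (2013). In zero entropy, Chaumoître and Kupsa (2006) obtained every $F\in\mathcal F$ along *subsequences* of cylinders. Along the full sequence, some piecewise linear laws are known to occur [Chaumoître and Kupsa (2005)], and so is the exponential law [Grzegorek and Kupsa (2012)].

In positive entropy, the closest result to ours is the *law of series* of Downarowicz and Lacroix (2011), which says that almost sure limits satisfy $F(t)\le1-e^{-t}$. They also obtain $F=0$ along subsequences. Haydn (2013) reports a nonexponential example due to Kupsa. He records as open the question whether a limit along the full sequence must be a proper distribution function.

Call *environment* a stationary random measure $\Lambda$ on $\mathbb R$ with $\mathbb E\Lambda(0,1]\le1$, and put

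$$\Phi_\Lambda(t)=1-\mathbb E\,e^{-\Lambda(0,t]},\qquad \mathcal C=\{\Phi_\Lambda:\Lambda\text{ is an environment}\}.$$

Thus $\Phi_\Lambda$ is the law of the first positive point of the Cox process directed by $\Lambda$. Random multiples of Lebesgue measure give the subclass $\mathcal E$ defined above.

THEOREM 1. (i) *There is an aperiodic process of zero entropy with $F_{x,n}\Rightarrow F$ for a.e. $x$ if and only if $F\in\mathcal F$.*

(ii) *Let $(X,T,\mu)$ be any system of positive entropy. It has a finite partition $\mathcal P$ with $h(T,\mathcal P)>0$ and $F_{x,n}\Rightarrow F$ for a.e. $x$ if and only if $F\in\mathcal E$. For a Bernoulli shift of finite entropy, $\mathcal P$ can be taken generating.*

(iii) *There are a process of positive entropy and a sequence $n_k\to\infty$ with $F_{x,n_k}\Rightarrow F$ for a.e. $x$ if and only if $F\in\mathcal C$.*

The restrictions in (ii) and (iii) come from a statement that assumes no convergence. Let

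$$d(F,G)=\int_0^\infty|F(t)-G(t)|e^{-t}\,dt .$$

THEOREM 2. *In every process of positive entropy,*

$$\lim_{n\to\infty}\int d(F_{x,n},\mathcal C)\,d\mu=0\qquad\text{and}\qquad\lim_{K\to\infty}\frac1K\sum_{n=1}^K\int d(F_{x,n},\mathcal E)\,d\mu=0 .$$

*In particular, $\lim_nF_{x,n}\in\mathcal E$ for a.e. $x$ at which this limit exists.*

We shall see that

$$\mathcal E\subsetneq\mathcal C\subsetneq\{F\in\mathcal F:F(t)\le1-e^{-t}\}.\tag{1}$$

So Theorem 2 is strictly stronger than the law of series, and by Theorem 1 neither of its two classes can be reduced. The choice $W=0$ in (ii) answers the question in Haydn's survey in the negative.

Haydn, Lacroix and Vaienti (2005) showed that hitting time laws converge to some $F$ exactly when return time laws converge to some $\widetilde F$, and that then $F(t)=\int_0^t(1-\widetilde F)$. Hence Theorem 1 also classifies the asymptotics for return times. In case (ii) they are the functions $1-\mathbb E(We^{-tW})$.

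Parts (i) and (iii) do not prescribe the underlying system. If we allow partitions other than those into cylinders, the theorem of Kupsa and Lacroix holds in every system around almost all points at once.

THEOREM 3. *Let $(X,T,\mu)$ be aperiodic and $F\in\mathcal F$. There is an increasing sequence $(\mathcal Q_n)$ of finite partitions, generating the $\sigma$-algebra, such that $\max_{U\in\mathcal Q_n}d(F_U,F)\to0$.*

A SKETCH OF THE PROOFS. Following Downarowicz and Lacroix, we split a long block as $BA$ and view its occurrences as a thinning of those of $B$. That strong thinning leads to Cox processes is classical [Kallenberg (1975)]. The new point is that the coarse counts of *all* the blocks $B$ carry little entropy, so we may condition on them. This is the counting lemma. The scale lemma then shows that an environment looks constant on all but boundedly many scales, which gives $\mathcal E$.

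For the constructions, we modulate the frequency of a cylinder by a slowly varying factor $W$. Locally periodic visits then give $\mathcal F$, and locally Poisson visits give $\mathcal E$. By ergodicity, one modulation serves only a finite range of lengths, and the law is spoiled when the next one takes over. We therefore make the length at which this happens random, and hide it from the cylinder. For any given length, only a small part of the orbit is then in transition. Section 4 does this in zero entropy, and Section 5 in positive entropy.

**2. The three classes and their profiles.** For increasing $[0,1]$-valued functions and a limit in $\mathcal F$, convergence in $d$ is the same as $\Rightarrow$. By stationarity,

$$\Phi_\Lambda(t+s)-\Phi_\Lambda(t)=\mathbb E\big[e^{-\Lambda(-t,0]}(1-e^{-\Lambda(0,s]})\big].$$

For $s>0$ this is at most $s$, decreases with $t$, and is positive unless $\Lambda=0$ a.s. Hence $\mathcal C\subset\mathcal F$, and $\min(1-e^{-t},\frac12)\notin\mathcal C$. Jensen's inequality gives $\Phi_\Lambda(t)\le1-e^{-t}$. Counting measure on a uniformly translated copy of $\mathbb Z$ gives $\Phi_\Lambda(t)=(1-e^{-1})t$ on $[0,1]$, whereas nonzero members of $\mathcal E$ are strictly concave. This proves (1).

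The classes $\mathcal C$ and $\mathcal E$ are compact. Indeed, environments are tight for the vague topology. A limit in law of environments is an environment, and it a.s. gives no mass to $\{0,t\}$, so the functions $\Phi_\Lambda$ converge. The same argument applies to the variables $W$.

We also have

$$\text{every }F\in\mathcal F\text{ is of the form }F(t)=\mathbb E\min(1,tW),\quad W\ge0,\ \mathbb EW\le1.\tag{2}$$

To see this, take $G\ge0$ such that $\mathbb P(G>t)$ is the right derivative of $F$. Then $F(t)=\mathbb E\min(G,t)$ and $\mathbb EG\le1$. Define the law of $W$ on $(0,\infty)$ by $\mathbb P(W\in I)=\mathbb E[G;\,1/G\in I]$, and put the remaining mass at $0$.

A *profile* of size $N$, where $N$ is a power of $2$, is a function $w:\mathbb Z/N\to\{0,\frac1N,\frac2N,\dots\}$ of mean $1$. For $S$ a power of $2$, let $\Lambda_{S,w}$ be a uniformly random translate of the $S$-periodic measure with density $y\mapsto w(\lfloor Ny/S\rfloor)$.

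PROFILE LEMMA. (a) *If $W\ge0$ and $\mathbb EW\le1$, there are profiles, one of each size $N$, whose laws under the uniform measure tend to that of $W$.*

(b) *The functions $\Phi_{\Lambda_{S,w}}$ are dense in $\mathcal C$.*

PROOF. (a) Let $g$ be the quantile function of $W$, and put $w(\theta)=\lfloor Ng(\theta/N)\rfloor/N$ for $0<\theta<N$. These values have sum at most $N\,\mathbb EW\le N$. Choose $w(0)$ to make the sum equal to $N$.

(b) Fix an environment $\Lambda$, a number $0<\varepsilon<1$, and powers of two $R$ and $M$. Lay end to end $M$ independent copies of the restriction of $(1-\varepsilon)\Lambda$ to $(0,R]$. Almost surely, for large $M$, the total mass is at most $S=RM$. Put the missing mass at $S$, extend periodically, and translate uniformly. Each realization of the copies gives in this way an environment $\Lambda'$.

A proportion at most $t/R$ of the intervals of length $t$ meet a junction. The law of large numbers, applied to the others, gives almost surely

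$$\limsup_M|\Phi_{\Lambda'}(t)-\Phi_\Lambda(t)|\le t/R+\varepsilon t .$$

This holds for all rational $t$, hence for all $t$ by the Lipschitz property.

Finally, an $S$-periodic measure of mass $S$ per period is a vague limit of measures given by profiles. The masses of $(y,y+t]$ then converge for a.e. $y$, so the functions $\Phi$ converge. □

We shall use two elementary facts. First, for integers $L,L'\geq 0$, we have $|\mu(\tau_U\le L)-\mu(\tau_V\le L')|\le L\mu(U\triangle V)+|L-L'|\mu(V)$. It follows that

$$d(F_U,F_V)\le2\,\frac{\mu(U\triangle V)}{\mu(U)}+\mu(V).\tag{3}$$

Second, suppose that a.e. point belongs to all but finitely many of the sets $G_s$, and that $(\mathcal R_m)$ is an increasing sequence of finite partitions. Then

$$\mu(G_s\mid\mathcal R_m(x))\to1\quad\text{a.e., as }s,m\to\infty.\tag{4}$$

For this, apply martingale convergence to $\bigcap_{s\ge\sigma}G_s$ and let $\sigma\to\infty$.

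Write $\Sigma_V(L)=\sum_{i=1}^L1_V\circ T^i$.

THINNING LEMMA. *Let $\xi$ be a nondegenerate finite-valued i.i.d. process. Put $u=\xi_0\cdots\xi_{n-1}$, and let $\rho$ be the probability of this word. For a.e. $\xi$, as $n\to\infty$,*

$$1-F_{[u]\times V}(t)=\mathbb E\,e^{-\rho\Sigma_V(L)}+o(1),\qquad L=\Big\lfloor\frac t{\rho\,\nu(V)}\Big\rfloor,$$

*uniformly in $t$ and in the set $V$ of positive measure in a second system $(\Omega,T,\nu)$.*

PROOF. Condition on the set $I\subset[1,L]$ of times of visits to $V$. Let $E_i$ be the event that $u$ occurs at $i$, and put $\lambda=\rho|I|$. We may assume $\lambda>0$. The event $E_i$ is independent of the family $(E_l)_{|l-i|\ge n}$. So Theorem 1 of Arratia, Goldstein and Gordon (1989) gives

$$\Big|\mathbb P\Big(\bigcap_{i\in I}E_i^c\Big)-e^{-\lambda}\Big|\le\frac1\lambda\Big(\sum_{|i-l|<n}\rho^2+\sum_{0<|i-l|<n}\mathbb P(E_i\cap E_l)\Big),$$

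with sums over $i,l\in I$. Let $\beta<1$ be the largest probability of a letter, and $q$ the least period of $u$. The bound is at most $2n\beta^n+2\beta^q/(1-\beta)$, and $q\to\infty$ a.s. □

**3. Counts, scales and the classes $\mathcal C$ and $\mathcal E$.** In this section the process has entropy $h>0$, and logarithms are natural. With $\vartheta$ uniform on $(0,1)$, a set $U$ defines an environment

$$\Lambda_U=\sum_{i\in\mathbb Z}(1_U\circ T^i)\,\delta_{\mu(U)(i-\vartheta)}.$$

For an environment $\Lambda$ and $p>0$, let $\Lambda^p$ be the environment $I\mapsto p\Lambda(I/p)$. Put

$$p_{n,r}(x)=\frac{\mu(\mathcal P^{n+r}(x))}{\mu(\mathcal P^n(x))}.$$

Let $(X_i)$ be the sequence of symbols, and $\mathcal B_i=\sigma(X_l:l<i)$. As $n\to\infty$, $p_{n,r}$ converges in law to the conditional probability, given $\mathcal B_0$, of the observed word $X_{[0,r)}$. Minus the logarithm of this probability is a Birkhoff sum of length $r$ of a function with integral $h$. Hence

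$$\lim_{r\to\infty}\limsup_{n\to\infty}\mu(p_{n,r}>e^{-rh/2})=0.\tag{5}$$

COUNTING LEMMA. *Let $\Psi_{x,n,r}=\Phi_{\Lambda_U^p}$, where $U=\mathcal P^n(x)$ and $p=p_{n,r}(x)$. Then*

$$\varepsilon_r:=\limsup_{n\to\infty}\int d(F_{x,n+r},\Psi_{x,n,r})\,d\mu\longrightarrow0\qquad(r\to\infty).$$

PROOF. Fix $t>0$ and $n\ge r$. Write $B_i=X_{[i-n,i)}$ and $A_i=X_{[i,i+r)}$. For words $B,A$ of lengths $n,r$ with $\mu(BA)>0$, put

$$p=\frac{\mu(BA)}{\mu(B)},\qquad m_B=\Big\lceil\frac{r^2}{\mu(B)}\Big\rceil .$$

Let $L=L_{BA}$ be the largest multiple of $m_B$ not exceeding $t/\mu(BA)$. Let $K$ be a common multiple of all the $m_B$ and all the nonzero $L_{BA}$.

*The counts.* For each $B$, cut $[0,K)$ into cells of length $m_B$, and record in each cell the number of $i$ with $B_i=B$. Let $Z$ be the collection of these numbers, for all $B$ together.

There are $\sum_BK/m_B\le K/r^2$ numbers, each of mean at most $r^2+1$. A nonnegative integer variable of mean $m$ has entropy at most $1+\log(1+m)$. Therefore

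$$H(Z)\le K\,\frac{1+\log(r^2+2)}{r^2}.$$

Put $\mathcal G_i=\mathcal B_i\vee\sigma(Z)$. Since $H(A_i|\mathcal B_i)=rh$, we have

$$\sum_{0\le i<K}\big(rh-H(A_i|\mathcal G_i)\big)=\sum_{0\le i<K}\big(H(Z|\mathcal B_i)-H(Z|\mathcal B_{i+r})\big)\le rH(Z).$$

So the average over $i$ of $H(A_i|B_i)-H(A_i|\mathcal G_i)$ is at most

$$\delta_{n,r}=H(A_0|B_0)-rh+\frac{1+\log(r^2+2)}r .$$

Define $e_i(B,A)=\mathbb E\big[1_{\{B_i=B\}}\,|\mu(A_i=A\mid\mathcal G_i)-p|\big]$. The inequalities of Pinsker and Jensen give

$$\frac1K\sum_{0\le i<K}\sum_{B,A}e_i(B,A)\le\sqrt{2\delta_{n,r}}.\tag{6}$$

*The comparison.* Call $BA$ *good* if $p\le e^{-rh/2}$ and $B$ has no period smaller than $r$. Fix a good word, and put $b_i=1_{\{B_i=B\}}$ and $c_i=b_i1_{\{A_i=A\}}$. If $L>0$, cut $[0,K)$ into intervals $I$ of length $L$. With all indices in one such $I$,

$$\prod_i(1-c_i)-\prod_i(1-pb_i)=\sum_i\Big[b_i\prod_{l<i}(1-c_l)\prod_{l>i}(1-pb_l)\Big]\big(p-1_{\{A_i=A\}}\big).$$

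The bracket lies in $[0,1]$, and we claim that it is $\mathcal G_i$-measurable. When $b_i=1$, we have $c_l=0$ for $i-r<l<i$, because $B$ has no short period. The $c_l$ with $l\le i-r$ are $\mathcal B_i$-measurable. The last product depends only on $\sum_{l\in I}b_l-\sum_{l\in I,\,l\le i}b_l$. The first of these sums is a function of $Z$, and the second is $\mathcal B_i$-measurable. This proves the claim.

Taking expectations and averaging over the intervals $I$, we obtain

$$\big|\mu(\tau_{BA}>L)-\mathbb E(1-p)^{\Sigma_B(L)}\big|\le\frac LK\sum_{0\le i<K}e_i(B,A).$$

This is also true when $L=0$.

Replacing $1-p$ by $e^{-p}$ costs at most $p^2\,\mathbb E\Sigma_B(L)\le tp$. Moreover, $p\Sigma_B(L)$ has the law of $\Lambda_B^p(0,L\mu(BA)]$. Between $L\mu(BA)$ and $t$, each of $F_{BA}$ and $\Phi_{\Lambda_B^p}$ increases by at most $m_B\mu(BA)\le(r^2+1)p$. Multiply by $\mu(BA)$, sum over the words, and use (6):

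$$\int|F_{x,n+r}(t)-\Psi_{x,n,r}(t)|\,d\mu\le\mu(B_0A_0\text{ is not good})+t\sqrt{2\delta_{n,r}}+(t+r^2+1)e^{-rh/2}.$$

As $n\to\infty$, we have $H(A_0|B_0)\to rh$. The probability that $B_0$ has a period smaller than $r$ tends to $0$, since an ergodic process with $h>0$ a.s. has a nonperiodic past. Integrate against $e^{-t}dt$ and apply (5). □

SCALE LEMMA. *For $0<\varepsilon\le\frac14$ there is a constant $C$ such that, for every environment $\Lambda$, the set*

$$\{p>0:d(\Phi_{\Lambda^p},\mathcal E)>3\varepsilon\}$$

*is covered by at most $C$ intervals of the form $[c,2c)$.*

PROOF. For $k\in\mathbb Z$, put $M_i=2^{-k}\Lambda((i-1)2^k,i2^k]$ and $g_k=\mathbb Ee^{-M_1}$. By stationarity,

$$\Delta_k:=\mathbb E\big(e^{-M_1/2}-e^{-M_2/2}\big)^2=2(g_k-g_{k+1}).$$

Thus $0\le\Delta_k\le1$ and $\sum_k\Delta_k\le2$.

Given $p$, choose $k$ so that $\delta=p2^k\in[\varepsilon,2\varepsilon)$. Since $|a^{2\delta}-b^{2\delta}|\le|a-b|^{2\delta}$ for $a,b\ge0$, Jensen's inequality gives

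$$\mathbb E|e^{-\delta M_i}-e^{-\delta M_{i+1}}|\le\Delta_k^{\varepsilon}.$$

Now $\Lambda^p(0,m\delta]=\delta(M_1+\dots+M_m)$. So at $t=m\delta$, the function $\Phi_{\Lambda^p}$ differs by at most $m^2\Delta_k^\varepsilon$ from $G(t)=1-\mathbb Ee^{-tM_1}$, and $G\in\mathcal E$. Both functions are increasing and $1$-Lipschitz, whence

$$d(\Phi_{\Lambda^p},G)\le2\varepsilon+2\varepsilon^{-2}\Delta_k^\varepsilon .$$

The number of $k$ for which this exceeds $3\varepsilon$ is bounded in terms of $\varepsilon$. Each $k$ corresponds to one interval $[c,2c)$ of values of $p$. □

**4. Stamps and scrambled odometers.** The stamps of Kupsa and Lacroix mark one set of levels in a tower. Ours mark a whole binary tree of sets.

Let $w$ be a profile of size $N$, and let $2^D\ge N^3$. Cut $[0,2^D)$ into $N$ equal *stretches*, indexed in order by $\theta\in\mathbb Z/N$. Cut each stretch into cells of $N^2$ integers. In each cell of stretch $\theta$, give the color $c\in\mathbb Z/N$ to exactly $Nw(c+\theta)$ integers.

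Each color is used $2^D/N$ times. Rank the integers of a given color from left to right, starting from $0$. Name each integer by the $\log_2N$ binary digits of its color, followed by the binary digits of its rank, *least significant first*. The *stamp* is the bijection

$$\pi_{w,D}:\{0,1\}^D\to[0,2^D)$$

that sends names to integers. If $2^D<N^3$, let $\pi_{w,D}$ be any bijection. For a word $u$, write $\pi_{w,D}[u]$ for the set of integers whose name begins with $u$. Put

$$F_w(t)=\frac1N\sum_\theta\min(1,tw(\theta)).$$

STAMP LEMMA. *Given $w$ and $\varepsilon>0$, there is $r=r(w,\varepsilon)$ with the following property. Let $r\le|u|\le D-r$, and let $\ell\ge1$ be an integer. Suppose that, for $0\le i<2^D$, the set $E\subset\mathbb Z$ has exactly one point in $[i\ell,(i+1)\ell)$ if $i\in\pi_{w,D}[u]$, and none otherwise. For $y$ uniform in $[0,\ell2^D)\cap\mathbb Z$, the distribution function of*

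$$\frac{\inf\{k\ge1:y+k\in E\}}{\ell\,2^{|u|}}$$

*is within $\varepsilon$ of $F_w$ for the distance $d$.*

PROOF. For large $r$, the word $u$ prescribes a color $c$ and the rank modulo $2^{|u|}/N$. Take $\ell2^{|u|}$ as the unit of length. Each dilated stretch then has length at least $2^r/N$.

If $w(c+\theta)=0$, stretch $\theta$ contains no point of $E$. Otherwise the points of $E$ run through it with gaps $1/w(c+\theta)+O(N^22^{-r})$, and the two end gaps are at most that large. So the proportion of its points that hit $E$ within time $t$ tends to $\min(1,tw(c+\theta))$ as $r\to\infty$, uniformly in $u,D,\ell,E$. Average over $\theta$ and integrate in $t$. □

We now define a transformation of adic type, in the sense of Vershik, on $\Omega=\{0,1\}^{\{0,1,\dots\}}$ with the fair coin measure $\nu$. Take *cuts*

$$0=a_0<a_1(\omega)<a_2(\omega)<\cdots,$$

where $a_j$ depends on finitely many digits, all at positions $\ge\max a_{j+1}$. Constant cuts are allowed. For each $j$ and $D$, take a bijection $\pi_{j,D}:\{0,1\}^D\to[0,2^D)$. Define the $2$-adic integer

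$$z(\omega)=\sum_{j\ge0}2^{a_j}\,\pi_{j,\,a_{j+1}-a_j}\big(\omega_{[a_j,a_{j+1})}\big).$$

The *$j$-tower* of $\omega$ consists of the $2^{a_j}$ points that agree with $\omega$ at all positions $\ge a_j$. The $j$-towers partition $\Omega$, and the conditional measures on them are uniform. Both $a_j$ and $a_{j+1}$ are constant on a $(j+1)$-tower, which is therefore a union of $2^{a_{j+1}-a_j}$ $j$-towers. By induction, $z\bmod2^{a_j}$ numbers the points of each $j$-tower from $0$ to $2^{a_j}-1$.

Let $T\omega$ be the successor of $\omega$ in any tower of which $\omega$ is not the top. This defines an a.e. bijection that changes finitely many digits, so it preserves $\nu$. Its orbits are a.e. the tail classes, so it is ergodic. Also $z\circ T=z+1$. We call $T$ a *scrambled odometer*.

Let $(e_k)_{k\ge5}$ be nondecreasing integers with $0\le e_k\le k^2$ and $e_k\to\infty$. Call $s$ *admissible* if there is a $j$ such that $2s\le a_j\le e_{s-1}$ everywhere, and $a_0,\dots,a_j$ depend only on the first $e_{s-1}$ digits. Let $[\omega]_m$ be the set of points sharing the first $m$ digits of $\omega$.

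CODING LEMMA. *There is a partition $\mathcal P$ of $\Omega$ into four sets with the following property. For a.e. $\omega$, as $n\to\infty$ with $s=\lfloor\log_2n\rfloor$ admissible,*

$$\nu\big(\mathcal P^n(\omega)\triangle[\omega]_m\big)=o(2^{-m})\qquad\text{for some }m=m(\omega,n)\in[e_{s-1},e_{2s}].$$

PROOF. The *level* of a site $i\in\mathbb Z$ is the $2$-adic valuation of $z(\omega)+i$. A site $i$ of level $k\ge5$ opens the *slot* $[i,i+e_k]$. Since $e_k<2^k$, the other sites of this slot have lower level. Keep a slot if its first site lies in no other slot. Kept slots are disjoint.

In a kept slot, write the symbol $2$ followed by the first $e_k$ digits of $T^i\omega$. Write $3$ at all remaining sites. This rule commutes with the shift, so it defines a partition $\mathcal P$.

Let $G_s$ be the event that

- no site of $[-2^{s+1},2^{s+1}]$ has level $\ge2s$, and
- no slot of level $\ge s-1$ meets $[-s^2,0]$.

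Then $\nu(G_s^c)=O(s^22^{-s})$, which is summable.

Let $s$ be large and admissible, and let $\omega,\omega'\in G_s$. Take $j$ as in the definition of admissibility. The points $T^i\omega$ with $|i|\le2^{s+1}$ stay in one $j$-tower, and the order of that tower is determined by the first $e_{s-1}$ digits of any of its points. Hence, for these $i$ and every $m\ge e_{s-1}$,

$$[\omega]_m=[\omega']_m\iff[T^i\omega]_m=[T^i\omega']_m.\tag{7}$$

Let $m$ be the length of the longest binary string that directly follows a symbol $2$ in the word written on $[0,n)$. The site of highest level in $[0,2^{s-1})$ has level at least $s-1$. Its slot is kept, since another slot containing that site would have higher level and would contain $0$. It also ends before $2^s$. So $e_{s-1}\le m\le e_{2s}$. We claim that

$$\mathcal P^n(\omega)\cap G_s=[\omega]_m\cap G_s.\tag{8}$$

If $\omega'$ has the same word as $\omega$, then $[T^i\omega]_m=[T^i\omega']_m$ for some $0\le i<n$, and (7) applies.

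Conversely, suppose $[\omega']_m=[\omega]_m$. Then $z(\omega')\equiv z(\omega)\bmod4^s$. On $G_s$, the slots meeting $[0,n)$ start in $[-s^2,n)$, and the slots meeting $[-s^2,n)$ have level below $2s$. So the kept slots meeting $[0,n)$ are the same for both points. Every digit they display in $[0,n)$ has index below $m$. For slots starting in $[0,n)$ this is the definition of $m$, and the others have level below $s-1$. By (7), the displayed digits agree.

This proves (8). Now apply (4) to the partitions $\mathcal P^n$ and to the partitions by the first $m$ digits. □

ZERO ENTROPY LEMMA. *For every $F\in\mathcal F$ there is an aperiodic process of zero entropy, on four symbols, with $F_{x,n}\Rightarrow F$ a.e.*

PROOF. By (2) and the profile lemma, there are profiles $w_j$ with $F_{w_j}\to F$. Take $\varepsilon_j\to0$. Repeating terms if necessary, we may assume that $r(w_j,\varepsilon_j)\le j$ for large $j$. Use the bijections $\pi_{j,D}=\pi_{w_j,D}$.

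For $j\ge1$, let $a_j-2^j$ be the integer written by the $j$ digits at positions $[2^{j+2},2^{j+2}+j)$. Thus $a_j$ is uniform on $[2^j,2^{j+1})$, and the condition on cuts holds.

Let $u$ be a binary word of length $m\in[2^j,2^{j+1})$, with $j$ large. The two events

$$\Omega_l=\{a_l+j\le m\le a_{l+1}-j\},\qquad l\in\{j-1,j\},$$

are disjoint, and their union has measure $1-O(j2^{-j})$. Each $\Omega_l$ is a union of $(l+1)$-towers.

Inside such a tower, each $l$-tower has exactly one point beginning with $u_{[0,a_l)}$. So the visits to $[u]$ are as in the stamp lemma, with $\ell=2^{a_l}$ and the word $u_{[a_l,m)}$. The unit of length in that lemma is $2^m=1/\nu([u])$. Averaging over towers gives

$$d(F_{[u]},F)\le\max_{l\in\{j-1,j\}}\big(\varepsilon_l+d(F_{w_l},F)\big)+O(j2^{-j}).$$

Hence $F_{[u]}\to F$ uniformly as $|u|\to\infty$.

Take $e_k=k^2$. All large $s$ are admissible, as one sees from the least $j$ with $2^j\ge2s$. The coding lemma and (3) give $F_{\omega,n}\Rightarrow F$ a.e. Finally, $\nu(\mathcal P^n(\omega))\sim2^{-m}$, where $m\to\infty$ and $m=O(\log^2n)$. So the process is aperiodic, and its entropy is zero by the Shannon–McMillan–Breiman theorem. □

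COX LEMMA. *For every $F\in\mathcal C$ there are a process of entropy $\log2$ and a sequence $n_j\to\infty$ with $F_{x,n_j}\Rightarrow F$ a.e.*

PROOF. Choose $S_j$ and profiles $w_j$, of sizes $N_j$, such that $\Phi_j:=\Phi_{\Lambda_{S_j,w_j}}\to F$. Let $(s_j)$ increase rapidly, and put

$$n_j=2^{s_j},\qquad 2^{D_j}=S_jN_j2^{n_j},\qquad m_j=2s_j+\log_2N_j.$$

We require that $2s_{j+1}>2s_j+D_j$, that $s_{j+1}>2s_j+1$, and that $m_j\le(s_j-1)^2$.

Use constant cuts. Each interval $[2s_j,2s_j+D_j)$ is one block of digits, ordered by $\pi_{w_j,D_j}$. All other blocks have length $1$. Put $e_k=m_j$ for $s_j-1\le k<s_{j+1}-1$, and $e_k=0$ for $k<s_1-1$. Each $s_j$ is admissible, and the coding lemma applies at $n=n_j$ with $m=m_j$. As above, the coded process has zero entropy.

The set $V=[\omega]_{m_j}$ prescribes $z\bmod4^{s_j}$ and one color $c$ of the stamp. Give each visit to $V$ the mass $2^{-n_j}$, and measure time in units of $2^{n_j}/\nu(V)$. The visits then have period $S_j$. A cell of stretch $\theta$ has length $N_j2^{-n_j}$ and mass $w_j(c+\theta)N_j2^{-n_j}$. So, if $s_j$ is large enough, the function

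$$t\mapsto1-\mathbb E\exp\big(-2^{-n_j}\Sigma_V(\lfloor t2^{n_j}/\nu(V)\rfloor)\big)$$

is within $1/j$ of $\Phi_j$, for every such $V$.

Take the product of the coded process with fair coin tossing. It is ergodic and has entropy $\log2$. Apply the thinning lemma with $\rho=2^{-n_j}$, and then (3). □

**5. Hidden clocks.** A *clock* with a given law and with *lifetime* $D\ge1$ is the following stationary Markov chain. At each time it *rings* with probability $1/D$, and is then redrawn from its law. Otherwise it keeps its value. Ringing times and draws are independent, so a clock is a factor of an i.i.d. process.

The process below reads slowly changing bits at random addresses. This device is used by Dębowski (2012) for another purpose.

CLOCK LEMMA. *For every $F\in\mathcal E$ and $0<h<\infty$, some finite-valued factor of an i.i.d. process has entropy $h$ and satisfies $F_{x,n}\Rightarrow F$ a.e.*

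PROOF. *Step 1: The process.* Write $F(t)=1-\mathbb Ee^{-tW}$. For $s\ge1$, identify the group $\Gamma_s=\mathbb Z/2^{2^s}$ with the binary words indexed by $[2^s,2^{s+1})$. Choose profiles $w_s$ on $\Gamma_s$ whose laws tend to that of $W$. Fix an integer $b\ge2$, and put

$$n_s=b^{2^s},\qquad J_j=[2^j,2^{j+1})\cap\mathbb Z\quad(j\ge0).$$

Note that $n_{s+1}=n_s^2$. Take the following independent clocks.

| Clock | Law | Lifetime |
|---|---|---|
| $a_j$, for $j\ge0$ | uniform on $J_j$ | $\exp(n_{2^{j+3}})$ |
| $(\beta_s,\gamma_s)$, for $s\ge1$ | independent in $\Gamma_s$, with $\beta_s$ uniform and $\gamma_s$ of density $w_s$ | $n_{64s}$ |
| $\theta_{s,s'}$, for $s\in J_j$ and $s'\in J_{j+1}$ | uniform on $\Gamma_s$ | $\exp(n_{s'})$ |

At each time, and for $s\in J_j$, set

$$Z_s=\begin{cases}\gamma_s-\theta_{s,a_{j+1}},&\text{if }s=a_j,\\ \beta_s,&\text{otherwise.}\end{cases}$$

At time $i$, the words $Z_s$ together define bits $\zeta_i(k)$ for $k\ge2$. Put $\zeta_i(0)=\zeta_i(1)=0$.

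Let $\eta$ be an independent binary i.i.d. process with $\mathbb P(\eta_i=1)=1/b$. The *address* $K_i$ is the number of consecutive ones of $\eta$ ending at $i$. Put

$$Y_i=(\eta_i,\zeta_i(K_i)).$$

Since $Y_i=(0,0)$ with probability $1-1/b$, we can choose $b$ so that $h(Y)<h$. Let $\xi$ be an independent finite-valued i.i.d. process of entropy $h-h(Y)$. Our process is $(\xi,Y)$.

*Step 2: Simplifying a typical cylinder.* For large $n$, define $\sigma$, $j$ and $s_0$ by

$$n_\sigma\le n<n_{\sigma+1},\qquad\sigma\in J_j,\qquad s_0=2^{j-4}>\sigma/32.$$

Call a clock *relevant* if it enters the definition of some $Z_s$ with $s\le\sigma+1$. There are $O(\sigma^2)$ relevant clocks. Call it *held* if it enters the definition of some $Z_s$ with $s_0\le s\le\sigma+1$. For large $\sigma$, held clocks have lifetimes at least $n_{\sigma+2}$.

Let $R_\sigma$ be the event that no held clock rings in $[1,n_{\sigma+1}]$. Then $\mathbb P(R_\sigma^c)=O(\sigma^2/n_{\sigma+1})$, which is summable. Let $Q_\sigma$ be the event that the run of ones of $\eta$ through $0$, possibly empty, is shorter than $2^{s_0}$. Almost surely, both events hold for all large $\sigma$.

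Fix a typical realization. Let $u$ and $v$ be its $\xi$-word and its $Y$-word on $[0,n)$. From now on these words are deterministic. By (4),

$$\mathbb P(R_\sigma\cap Q_\sigma\mid[v])\to1 .$$

Let $\ell$ be the length of the longest run of ones in the $\eta$-part of $v$. By Erdős and Rényi (1970), $\ell/\log_bn\to1$ a.s. Hence, eventually,

$$2^{\sigma-1}\le\ell<2^{\sigma+2}.\tag{9}$$

Recompute $Y$ with the held clocks frozen at their time $0$ values. Let $V$ be the event that $Q_\sigma$ holds and the recomputed word on $[0,n)$ is $v$. Then $V$ is independent of $R_\sigma$, and $V\cap R_\sigma=[v]\cap Q_\sigma\cap R_\sigma$. Therefore

$$\mathbb P(V\triangle[v])=o(\mathbb P[v]).\tag{10}$$

On $V$, the addresses $\ge2^{s_0}$ in $[0,n)$ do not occur in the initial run. So they and their positions are determined by $v$, and they fill $[2^{s_0},\ell]$. Thus

$$V=V'\cap\{\zeta_0(k)=y(k)\text{ for }2^{s_0}\le k\le\ell\},\tag{11}$$

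where the bits $y(k)$ are determined by $v$. The event $V'$ involves only $\eta$ and the clocks entering $Z_s$ for $s<s_0$. The whole event $V$ depends only on $\eta$ and the relevant clocks, at times in $(-n,n)$.

*Step 3: Conditioning on the slow clocks.* Call a relevant clock *fast* if its lifetime is at most $\exp(n_{\sigma-1})$, a number not exceeding $e^{\sqrt n}$. For large $n$, the fast clocks include

- all relevant $(\beta_s,\gamma_s)$,
- all relevant $\theta_{s,s'}$ with $s'\le\sigma-1$, and
- the $a_l$ with $l\le j-4$.

Let $\mathcal S$ be generated by the full trajectories of the relevant clocks that are not fast. All clocks involved in $V'$ are fast, so $V'$ is independent of $\mathcal S$.

In the rest of this step, clock values are taken at time $0$. Let $A$ be the event that none of $a_{j-1},a_j,a_{j+1}$ belongs to $\{\sigma-1,\sigma,\sigma+1\}$. Then $A\in\mathcal S$ and $\mathbb P(A)\to1$. On $A$, exactly one $l\in\{j-1,j\}$ satisfies

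$$a_l\le\sigma-2,\qquad a_{l+1}\ge\sigma+2.$$

By (9), condition (11) prescribes the whole word $Z_s$ whenever $s_0\le s\le\sigma-2$. Call the prescribed value $y_s$. Define the $\mathcal S$-measurable variable

$$W_n=w_{a_l}\big(y_{a_l}+\theta_{a_l,a_{l+1}}\big)\ \text{ on }A,\qquad W_n=0\ \text{ off }A.$$

The $\theta$'s are uniform and independent of the $a$'s, and $a_l\ge2^{j-1}\to\infty$. So $W_n\to W$ in law. We claim that

$$\mathbb P(V\mid\mathcal S)=\mathbb P(V)\,W_n\quad\text{on }A.\tag{12}$$

Condition on $\mathcal S$ and on the trajectories of all the $a$'s. Then $V'$ and the words $Z_s$, $s_0\le s\le\sigma+1$, are independent, because they use disjoint sets of the remaining clocks. On $A$, the word $Z_{a_l}$ has density $w_{a_l}(\,\cdot+\theta_{a_l,a_{l+1}})$.

Every other $Z_s$ in this range is uniform. Indeed, either $Z_s=\beta_s$, or $s=a_{l'}$ with $l'<l$. In the second case $a_{l'+1}\le\sigma-2$, so $\theta_{s,a_{l'+1}}$ is fast and has not been conditioned on.

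Let $m$ be the number of bits prescribed in (11). Averaging over the $a$'s that are fast or not relevant, we get $\mathbb P(V\mid\mathcal S)=\mathbb P(V')2^{-m}W_n$ on $A$. If we condition on the $a$'s alone, the same independence holds and every $Z_s$ is uniform. So $\mathbb P(V)=\mathbb P(V')2^{-m}$, and (12) follows.

*Step 4: Counting visits.* Fix $t>0$. Put $\rho=\mathbb P[u]$ and $L=\lfloor t/(\rho\,\mathbb P(V))\rfloor$. By (10) and the Shannon–McMillan–Breiman theorem, $L\le e^{O(n)}$.

The clocks $a_{j-1},a_j,a_{j+1}$, and the relevant $\theta_{s,s'}$ with $s'\ge\sigma+2$, have lifetimes at least $\exp(n_{\sigma+2})\ge e^{n^2}$. With probability tending to $1$, none of them rings in $[1,L]$. These clocks determine $A$ and $W_n$. Applying (12) at the times $1,\dots,L$, we get

$$\rho\,\mathbb E[\Sigma_V(L)\mid\mathcal S]\to tW\quad\text{in law}.\tag{13}$$

The fast clocks and $\eta$ form a stationary Markov chain independent of $\mathcal S$. The transition operator of a clock of lifetime $D$ multiplies functions of mean zero by $1-1/D$. So the operator of the product chain has $L^2$-norm at most $1-e^{-\sqrt n}$ on functions of mean zero. By the Cauchy–Schwarz inequality, for $k\ge0$,

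$$\mathbb E\,\big|\operatorname{Cov}(1_V,1_V\circ T^k\mid\mathcal S)\big|\le(1-e^{-\sqrt n})^{(k-2n)^+}\,\mathbb P(V).$$

It follows that

$$\rho^2\,\mathbb E\big(\Sigma_V(L)-\mathbb E[\Sigma_V(L)\mid\mathcal S]\big)^2\le2\rho^2L\,\mathbb P(V)\,(2n+e^{\sqrt n})\le2t\rho\,(2n+e^{\sqrt n}).$$

This tends to $0$, because $\rho$ decays exponentially in $n$. With (13), we obtain $\rho\Sigma_V(L)\to tW$ in law.

The thinning lemma now gives $F_{[u]\times V}(t)\to F(t)$. By (3) and (10), $F_{[u]\times[v]}\Rightarrow F$. □

**6. End of the proofs.**

PROOF OF THEOREM 2. Since $\Psi_{x,n,r}\in\mathcal C$, we have $\limsup_n\int d(F_{x,n},\mathcal C)\,d\mu\le\varepsilon_r$ for every $r$. The counting lemma gives the first assertion.

For the second, fix $0<\varepsilon\le\frac14$ and take $C$ from the scale lemma. By (5), there is $r_0$ with $\limsup_n\mu(p_{n,r_0}>\frac12)\le\varepsilon$.

For fixed $x$ and $n$, the sequence $p_{n,r}$ is nonincreasing in $r$, and $p_{n,r+r_0}=p_{n,r}\,p_{n+r,r_0}$. So, for any $c$, at most $r_0$ indices $r$ satisfy both $p_{n,r}\in[c,2c)$ and $p_{n+r,r_0}\le\frac12$. The scale lemma, applied to $\Lambda_{\mathcal P^n(x)}$, yields

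$$\#\{r\le R:d(\Psi_{x,n,r},\mathcal E)>3\varepsilon\}\le Cr_0+\#\{r\le R:p_{n+r,r_0}(x)>\tfrac12\}.$$

Consequently,

$$\limsup_{n\to\infty}\frac1R\sum_{r=1}^R\int d(F_{x,n+r},\mathcal E)\,d\mu\le\frac1R\sum_{r=1}^R\varepsilon_r+4\varepsilon+\frac{Cr_0}R .$$

The same bound holds for the upper limit of the Cesàro means. Let $R\to\infty$, and then $\varepsilon\to0$.

On the set where $F_{x,n}$ has a limit $F_x$, the Cesàro means of $d(F_{x,n},\mathcal E)$ tend to $d(F_x,\mathcal E)$. This distance therefore vanishes a.e. on that set, and $\mathcal E$ is closed. □

PROOF OF THEOREM 1. In (i), necessity is the theorem of Kupsa and Lacroix, and sufficiency is the zero entropy lemma. In (ii) and (iii), necessity follows from Theorem 2, because $\mathcal E$ and $\mathcal C$ are closed. Sufficiency in (iii) is the Cox lemma.

For sufficiency in (ii), choose a finite $h$ with $0<h\le h(T)$, and take the process given by the clock lemma. By Ornstein's theorems, factors of i.i.d. processes are Bernoulli, and Bernoulli shifts of equal entropy are isomorphic. By Sinai's theorem, a system of entropy at least $h$ has a Bernoulli factor of entropy $h$. For these results see Ornstein (1974). So our process is a factor of $(X,T,\mu)$, and we pull back its partition. If $T$ is Bernoulli and $h=h(T)<\infty$, the factor map can be taken to be an isomorphism. □

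PROOF OF THEOREM 3. Take profiles with $F_w\to F$, and apply the stamp lemma with $\ell=1$ and $|u|=D/2$. We get partitions $\mathcal R_k$ of cycles $\mathbb Z/q_k$ whose atoms have, uniformly, measure tending to $0$ and hitting time law tending to $F$.

Let $\mu(A)>0$, and let $T_A$ be the induced map. For $V\subset A$ of positive measure, put $\varphi=-\tau_V\bmod q_k$, where $\tau_V$ is computed for $T_A$. Then $\varphi\circ T_A=\varphi+1$ outside $T_A^{-1}V$. As $\mu(V)\to0$, the finite-dimensional laws of $(\varphi\circ T_A^i)$ tend to those of the rotation of $\mathbb Z/q_k$.

By aperiodicity, $\mu$ has no atoms, so $V=V_k$ can be chosen as small as we like. We can thus arrange that the atoms of $\varphi^{-1}\mathcal R_k$ have, uniformly, measure tending to $0$ and $T_A$-hitting time law tending to $F$.

Haydn, Winterberg and Zweimüller (2014) proved that, for subsets of $A$ of measure tending to $0$, the normalized hitting time laws converge for $T_A$ if and only if they converge for $T$, and that the limits agree. Apply this, for each $k$, to the atom maximizing $d(F_U,F)$. We find that, for every $\varepsilon>0$, the set $A$ has a finite partition into sets $U$ with $d(F_U,F)<\varepsilon$.

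Finally, let the sets $(E_n)$ generate the $\sigma$-algebra, and let $\mathcal Q_0$ be trivial. Obtain $\mathcal Q_n$ by partitioning in this way each atom of $\mathcal Q_{n-1}\vee\{E_n,E_n^c\}$, with $\varepsilon=1/n$. □
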